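\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{teo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\OO}{\mathcal O}
\newcommand{\dg}{\rightsquigarrow}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Degenerations of bilinear forms and of pencils of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bilinear forms and pencils of quadrics are self-dual representations of the
Kronecker quiver, the smallest symmetric quiver of tame type. We determine, in
every dimension, the closures of their congruence classes. For bilinear forms,
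the rank inequalities which govern arbitrary matrix pencils are necessary and
sufficient. For pencils of quadrics there is exactly one further condition: if
the rank does not drop, the discriminant can change only by a square. We deduce
the closure relations for symmetric, skew-symmetric, alternating and palindromic
matrix polynomials of every degree, and the closures of the Segre strata.
\end{abstract}

\section*{Introduction}
Derksen and Weyman \cite{dw} defined symmetric quivers in order to treat
problems about bilinear forms by quiver methods, and Shmelkin \cite{sh} extended
the definition by allowing signs. The smallest tame example is the Kronecker
quiver with its two vertices exchanged. Its self-dual representations are the
pencils $xA_1+yA_2$ of complex $n\times n$ matrices in which each $A_i$ is
symmetric or skew-symmetric, and $GL_n$ acts on them by congruence. Two symmetric
matrices make a pencil of quadrics, while a symmetric and a skew-symmetric matrix
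make an arbitrary bilinear form. The orbits are classical (see \cite{th}). Our
subject is the problem of deciding when one orbit lies in the closure of another.

For pencils without symmetry this problem was solved by Pokrzywa \cite{po}; see
also \cite{bo,eek}. Dmytryshyn and K\aa gstr\"om \cite{dk} proved that for two
skew-symmetric matrices the closure order is the restriction of Pokrzywa's
order. In the other two cases we know only of partial results. For bilinear
forms, the dimensions of the orbits are computed in \cite{dd}, and the closure
order is found in \cite{dfkks} for $n\le3$. For pencils of quadrics, the strata
of regular pencils are studied in \cite{fms}, and the generic pencils of bounded
rank are found in \cite{ddd1}. Boos and Cerulli Irelli asked, for general
symmetric quiver algebras, whether the self-dual closure order is the restriction
of the ordinary one. They proved this for symmetric quivers of finite type
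\cite{bc1} and gave a counterexample with relations \cite{bc2}.

A related work is Aragona's paper \cite{ar} on semi-invariants of tame
symmetric quivers. There one restricts the determinants
$c^V=\det \mathrm{Hom}(d^V,\cdot)$ to self-dual representations, where some of
them become squares. One then argues by induction on a generic decomposition
into uniserial pieces, in which certain self-dual pieces cannot stand alone and
must be joined in pairs. Similar features appear for orbit closures. The ranks of the
matrices $\mathrm{Hom}(d^V,\cdot)$ occur here rather than their determinants, and our
induction removes the longest uniserial pieces, singly or in pairs.

Let $A$ be a pencil of one of the above kinds, with minimal indices
$a_1\le\dots\le a_r$, so that its rank is $n-r$. For $\lambda\in\PP$, let
$\mu(\lambda)$ be the partition formed by the sizes of its Jordan blocks at
$\lambda$. Let $B$ be a second pencil of the same kind and size, with minimal
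indices $b_1\le\dots\le b_{r+h}$ and partitions $\nu(\lambda)$. For a partition
$\mu$ put $\sigma_k(\mu)=\sum_j\min(\mu_j,k)$. We consider three conditions.
\begin{itemize}
\item[(R)] $h\ge0$, and $b_1+\dots+b_s\le a_1+\dots+a_s$ for $1\le s\le r$.
\item[(J)] $\sigma_k(\mu(\lambda))\le\sigma_k(\nu(\lambda))+hk$ for all
$\lambda\in\PP$ and all $k\ge0$.
\item[(D)] If $h=0$, then $|\mu(\lambda)|\equiv|\nu(\lambda)|\pmod 2$ for all
$\lambda\in\PP$.
\end{itemize}
We prove the following.

\begin{teo}\label{t1}
Let $X,Y$ be complex $n\times n$ matrices. Then $Y$ lies in the closure of
$\{g^TXg: g\in GL_n\}$ if and only if the pencils $A=x(X+X^T)+y(X-X^T)$ and
$B=x(Y+Y^T)+y(Y-Y^T)$ satisfy \textup{(R)} and \textup{(J)}. Equivalently,
$(Y,Y^T)$ lies in the closure of $\{(gXg',gX^Tg'): g,g'\in GL_n\}$.
\end{teo}

\begin{teo}\label{t2}
Let $A,B$ be pencils of complex symmetric $n\times n$ matrices. Then $B$ lies in
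the closure of $\{g^TAg: g\in GL_n\}$ if and only if \textup{(R)}, \textup{(J)}
and \textup{(D)} hold.
\end{teo}

Thus bilinear forms behave like the skew-symmetric pencils of \cite{dk}, and
pencils of quadrics do not. That some extra condition is needed for quadrics can
already be seen from \cite{ddd1}; Theorem \ref{t2} identifies it and shows that
there is no other. Both theorems extend to matrix polynomials of any degree
(Theorem \ref{main}). The skew-symmetric case of this extension is known for
pencils \cite{dk} and in odd degree \cite{dm}; we include it because the proof is
the same. We do not treat the larger tame symmetric quivers.

The proof is an induction on $h$. For $h=0$ we enlarge the singular part of $B$
by an isotropic piece of its regular part and deform the result. This combines
the use of isotropic subrepresentations in \cite{bc1} with the method, familiar
from \cite{bo}, of deforming a subrepresentation and its quotient separately. For
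$h>0$ we make $A$ regular and then lower its rank by one or two. The main new
step is Proposition \ref{drop}, which lowers the rank by one while creating or
lengthening Jordan blocks at prescribed points.

Section 1 recalls the classification of pencils, states the general theorem and
proves that the conditions are necessary. Section 2 constructs the degenerations
we need. Section 3 proves sufficiency, first for pencils of equal rank, then for
all pencils, and then in any degree. It ends with the Segre strata.

\section{Preliminary results}
We work over $\mathbb C$. All the sets whose closures we take are constructible,
so the Euclidean and Zariski closures agree.

\subsection{Representations of the Kronecker quiver}
An $m\times n$ matrix $U$ of binary forms of degree $d$ in $x,y$ is a map
$\OO^n\to\OO(d)^m$ on $\PP$. Its \emph{rank} is its generic rank. Its kernel is
isomorphic to $\bigoplus_{i=1}^r\OO(-a_i)$, where $a_1\le\dots\le a_r$ are the
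\emph{right minimal indices}. The left minimal indices are the right ones of
$U^T$. The positive exponents in the Smith form of $U$ over the local ring
$\OO_\lambda$ form the \emph{partition of $U$ at $\lambda$}; this makes sense for
any map of vector bundles on $\PP$. We call $\lambda$ an \emph{eigenvalue} if this
partition is not empty. The minimal indices and the partitions are the
\emph{invariants} of $U$. We call $U$ \emph{regular} if it is square of full rank.
We write $\ell_\lambda$ for a linear form vanishing at $\lambda$.

A \emph{pencil} is such a matrix with $d=1$, that is, a representation of the
Kronecker quiver. Pencils $U$ and $gUg'$, with $g,g'$ constant and invertible,
are \emph{strictly equivalent}. Let $L_a$ be the $a\times(a+1)$ pencil with $y$ in
the positions $(i,i)$ and $-x$ in the positions $(i,i+1)$. It is surjective at
every point, and its kernel is spanned by
\[
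\kappa_a=(x^a,x^{a-1}y,\dots,y^a)^T .
\]
Let $J_k(\lambda)$ be the $k\times k$ Jordan pencil with partition $(k)$ at
$\lambda$. By Kronecker's theorem, every pencil is strictly equivalent to a
direct sum of blocks $L_a$, $L_a^T$ and $J_k(\lambda)$, which are determined by
its invariants.

\begin{theorem}[Pokrzywa]\label{pok}
Let $U,W$ be pencils of the same size, and put
$h=\operatorname{rank}U-\operatorname{rank}W$. Then $W$ lies in the closure of the
strict equivalence class of $U$ if and only if, with $U,W$ in the roles of $A,B$,
condition \textup{(J)} holds and condition \textup{(R)} holds for both the right
and the left minimal indices.
\end{theorem}
\begin{proof}
See \cite{po}, or \cite{bo,eek}. The inequalities for the minimal indices are
usually written as a majorization which amounts to
$\sum_i(k-b_i)_+\ge\sum_i(k-a_i)_+$ for all $k$. This is equivalent to (R),
because $\sum_i(k-a_i)_+=\max_s(sk-a_1-\dots-a_s)$ and, for $1\le s\le r$, the
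$s$-th term attains the maximum when $k=a_s$.
\end{proof}

\begin{lemma}\label{ext}
Let $L$ be a direct sum of copies of $L_k$, and let $L'$ be $L$ or a pencil
strictly equivalent to $L^T$. Every pencil with as many rows as $L$ and as many
columns as $L'$ equals $LY+ZL'$ for some constant matrices $Y,Z$.
\end{lemma}
\begin{proof}
The cokernel of $(Y,Z)\mapsto LY+ZL'$ is $\mathrm{Ext}^1(L',L)$. It vanishes
because $L_k$ is indecomposable preinjective and $L_k^T$ is preprojective; see
\cite[Chapter VIII]{ass}.
\end{proof}

\subsection{Self-dual representations}
Fix signs $\varepsilon,\eta\in\{\pm1\}$. For a matrix $F$ of homogeneous rational
functions put $F^*(x,y)=F(x,\varepsilon y)^T$. Then $(FG)^*=G^*F^*$.

\begin{definition}
A square matrix $A$ of binary forms of degree $d$ is \emph{structured} if
$A^*=\eta A$. Its type is \emph{symmetric} if $(\varepsilon,\eta)=(1,1)$,
\emph{skew} if $(\varepsilon,\eta)=(1,-1)$, and \emph{mixed} if $\varepsilon=-1$.
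\end{definition}

The mixed types are the alternating ($T$-even and $T$-odd) matrix polynomials. A
linear change of $x,y$ turns them into the $T$-palindromic and
$T$-antipalindromic ones. In odd degree, exchanging $x$ and $y$ turns the type
$(-1,-1)$ into $(-1,1)$. \emph{For mixed pencils we therefore always take
$\eta=1$}. These are the pencils of Theorem \ref{t1}.

Let $\iota(x:y)=(x:\varepsilon y)$. A structured matrix has equal left and right
minimal indices, and equal partitions at $\lambda$ and $\iota\lambda$. A point is
\emph{fixed} if $\iota\lambda=\lambda$. In the mixed type the fixed points are
$\lambda_+=(1:0)$ and $\lambda_-=(0:1)$, and in the other types every point is
fixed.

\begin{definition}
For pencils, we call an integer $k\ge0$ \emph{single} or \emph{paired} at a fixed
point according to the following table.
\begin{center}
\begin{tabular}{l|c|c}
 & single & paired\\ \hline
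symmetric type & all $k$ & none\\
skew type & none & all $k$\\
mixed type, at $\lambda_+$ & $k$ even & $k$ odd\\
mixed type, at $\lambda_-$ & $k$ odd & $k$ even
\end{tabular}
\end{center}
A system of partitions $\mu(\lambda)$, almost all empty, is \emph{admissible} if
$\mu(\iota\lambda)=\mu(\lambda)$ and, at each fixed point, each positive paired
part has even multiplicity.
\end{definition}

For an arbitrary pencil $U$ we define structured pencils
\[
H(U)=\begin{pmatrix}0&\eta U^*\\ U&0\end{pmatrix},\qquad K_a=H(L_a).
\]
The pencil $K_a$ has size $2a+1$, the one minimal index $a$, and no eigenvalue.

\begin{theorem}\label{class}
Two structured pencils of the same type are congruent if and only if they have
the same invariants. A structured pencil $A$ is congruent to
$K_{a_1}\oplus\dots\oplus K_{a_r}\oplus T_A$ with $T_A$ regular. The systems of
partitions of regular structured pencils are exactly the admissible ones.
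\end{theorem}
\begin{proof} See \cite{th}. \end{proof}

In particular, a structured pencil of size $n$ satisfies
\begin{equation}\label{size}
n=\sum_i(2a_i+1)+\sum_\lambda|\mu(\lambda)|.
\end{equation}
In the mixed type $|\mu(\lambda_+)|$ is even, and the other points except
$\lambda_-$ contribute in pairs. Hence
\begin{equation}\label{par}
|\mu(\lambda_+)|\equiv0,\qquad |\mu(\lambda_-)|\equiv n-r\pmod2 .
\end{equation}

For structured pencils we write $A\dg B$ if $B$ lies in the closure of the
congruence class of $A$. This relation is transitive and compatible with direct
sums. If $W$ lies in the closure of the strict equivalence class of $U$, then
$H(U)\dg H(W)$.

\begin{proposition}\label{nilp}
Let $T,T'$ be regular structured pencils with partitions $\mu(\lambda)$ and
$\nu(\lambda)$. If $|\mu(\lambda)|=|\nu(\lambda)|$ and
$\sigma_k(\mu(\lambda))\le\sigma_k(\nu(\lambda))$ for all $\lambda$ and $k$, then
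$T\dg T'$.
\end{proposition}
\begin{proof}
By Theorem \ref{class} we may assume that the eigenvalues form one $\iota$-orbit.
If they are not fixed, both pencils have the form $H(U)$ with $U$ having one
eigenvalue, and Theorem \ref{pok} applies. At a fixed eigenvalue, the pencil
amounts to a nondegenerate symmetric or skew-symmetric form together with a
nilpotent operator which is self-adjoint or skew-adjoint. The closure order on
such operators is the dominance order of Jordan types. See \cite{he} for the
skew-adjoint case and \cite{oh} for the self-adjoint case.
\end{proof}

\subsection{Rank conditions and main results}
\begin{definition}
Let $A,B$ be structured matrices of the same size, degree and type, with
invariants named as in the Introduction. We write $A\preceq B$ if (R) and (J)
hold and, in the symmetric type, (D) holds too. We denote by $\mathcal E(A)$ the
set of structured matrices of this size, degree and type which have the
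invariants of $A$.
\end{definition}

\begin{theorem}\label{main}
In every size, degree and type, $B$ lies in the closure of $\mathcal E(A)$ if and
only if $A\preceq B$.
\end{theorem}

For pencils $\mathcal E(A)$ is the congruence class of $A$. So Theorem \ref{main},
together with Theorem \ref{pok}, contains Theorems \ref{t1} and \ref{t2}.

\begin{proposition}\label{nec}
If $B$ lies in the closure of $\mathcal E(A)$, then $A\preceq B$.
\end{proposition}
\begin{proof}
The dimension of a kernel can only increase in a limit, so $h\ge0$. The kernel of
$A$ on vectors of forms of degree $k-1$ has dimension $\sum_i(k-a_i)_+$. This
gives (R), as in the proof of Theorem \ref{pok}. The kernel of $A$ on
$(\OO_\lambda/\mathfrak m_\lambda^k)^n$ has dimension $rk+\sigma_k(\mu(\lambda))$,
which gives (J).

Let the type be symmetric and let $A,B$ have the same rank $\rho>0$. For
$A'\in\mathcal E(A)$, the matrix $\bigwedge^\rho A'$ of $\rho\times\rho$ minors is
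symmetric of rank one. The greatest common divisor of its entries is the
\emph{discriminant} $\Delta=\prod_\lambda\ell_\lambda^{|\mu(\lambda)|}$. By unique
factorization, $\bigwedge^\rho A'=\Delta\,ww^T$ for a vector $w$ of forms whose
degree does not depend on $A'$. Along a sequence $A'\to B$ the vectors $w$ are
bounded, so a subsequence converges to some $w_0$. Then
$\bigwedge^\rho B=\Delta\,w_0w_0^T$, and $w_0\ne0$ because $B$ has rank $\rho$.
The discriminant of $B$ is therefore $\Delta e^2$, where $e$ is the greatest
common divisor of the entries of $w_0$. This is (D).
\end{proof}

\begin{example}
The pencil of conics $A=xz_1z_2+yz_1z_3$ is congruent to $K_1$. The pencil
$B=xz_1^2+yz_2^2$ has the minimal index $0$ and two simple eigenvalues. Conditions
(R) and (J) hold, and (D) fails. Indeed, every limit of the orbit of $A$ consists
of conics with a common linear factor.
\end{example}

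\section{Isotropic subrepresentations and degenerations}
\subsection{Constructions which preserve the rank}
Let $T,S$ be structured pencils and let $U,R$ be arbitrary pencils of compatible
sizes. We put
\[
E(U,T;R,S)=\begin{pmatrix}0&0&\eta U^*\\ 0&T&\eta R^*\\ U&R&S\end{pmatrix}.
\]
In quiver language, $U$ is an isotropic subrepresentation and $T=U^\perp/U$. If
$T$ is itself of the form $E(U',T';R',S')$, then regrouping the blocks puts the
whole pencil in the form $E(U'',T';R'',S'')$.

\begin{lemma}\label{lift}
Let $A=K_{a_1}\oplus\dots\oplus K_{a_r}\oplus T_A$ with $T_A$ regular. Suppose
that $U$ lies in the closure of the strict equivalence class of
$\bigoplus_iL_{a_i}$ and that $T_A\dg T$. Then $A\dg E(U,T;R,S)$ for all $R,S$.
\end{lemma}
\begin{proof}
The pencil $E(U,T;R,S)$ is a limit of pencils $Q=E(U',T';R,S)$ with $U'$ strictly
equivalent to $\bigoplus_iL_{a_i}$ and $T'$ congruent to $T_A$. By Theorem
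\ref{class} it suffices to show that $Q$ has the invariants of $A$.

Over each local ring, $U'$ is split surjective and $U'^*$ is split injective.
Column and row operations therefore remove $R$, $S$ and $R^*$, so $Q$ has the
partitions of $T'$. Since $U'^*$ and $T'$ are injective maps of sheaves, the
kernel of $Q$ is that of $U'$. So $Q$ has the minimal indices $a_i$.
\end{proof}

\begin{lemma}\label{peel}
Let $T$ be a regular structured pencil with partition $\nu$ at $\lambda$. Put
$c=2$ if $\lambda$ is fixed and $c=1$ otherwise, and suppose $|\nu|\ge c$. Then
$T$ is congruent to some $E(U,T^-;R,S)$ with $U$ of size $1\times1$, where $T^-$
has the partitions of $T$ outside $\{\lambda,\iota\lambda\}$, and its partition
$\nu^-$ at $\lambda$ satisfies
\[
\sigma_k(\nu^-)=\min\bigl(\sigma_k(\nu),\,|\nu|-c\bigr)\quad\text{for all }k.
\]
\end{lemma}
\begin{proof}
Let $p=\nu_1$. Suppose that $\lambda$ is not fixed, or that $\nu_2=p$. Then $T$
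has a summand $H(J_p(\lambda))$. As $J_p(\lambda)$ is triangular, this summand has
the form $E(J_1(\lambda),H(J_{p-1}(\lambda));R,S)$. So $\nu^-$ is obtained by
shortening $c$ of the largest parts by one.

Otherwise $\lambda$ is fixed and $\nu_2<p$. Then $p$ is single and $p\ge2$, and $T$
has a summand with the one part $p$. This summand is a nondegenerate form with a
self-adjoint or skew-adjoint nilpotent operator $N$ having one Jordan block. The
line $\ker N$ is isotropic, and its orthogonal is $\operatorname{im}N$. The pencil
induced on $\operatorname{im}N/\ker N$ has the one part $p-2$. So $\nu^-$ is
obtained by replacing $p$ with $p-2$.

In both cases $\nu^-$ is obtained by removing $c$ boxes from the last columns of
the diagram of $\nu$. Since $\sigma_k$ counts the boxes in the first $k$ columns,
the formula follows.
\end{proof}

\subsection{Constructions which lower the rank}
The next lemma describes the structured block Kronecker linearization (compare
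\cite{dpv}).

\begin{lemma}\label{lin}
Let $L$ be a pencil which is surjective at every point. Let $\kappa$ be a matrix
with homogeneous columns which form a basis of $\ker L$ at every point. For a
structured pencil $S$ put
\[
Q(S)=\begin{pmatrix}S&\eta L^*\\ L&0\end{pmatrix}.
\]
\begin{itemize}
\item[(i)] $Q(S)$ and $\kappa^*S\kappa$ have the same partitions. Projection to
the first block identifies $\ker Q(S)$ with $\kappa(\ker\kappa^*S\kappa)$.
\item[(ii)] If $L=L_k\otimes I_n$ and $\kappa=\kappa_k\otimes I_n$, then every
structured $n\times n$ matrix of degree $2k+1$ equals $\kappa^*S\kappa$ for some
$S$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Over a local ring, complete the columns of $\kappa$ and the rows of
$\kappa^*$ to bases in which $L=(0\ \,I)$ and $L^*=(0\ \,I)^T$. Operations with
the two identity blocks remove all of $S$ except the block $\kappa^*S\kappa$.
Next, $Q(S)$ kills $(v,w)$ exactly when $v=\kappa z$ and $S\kappa z+\eta L^*w=0$.
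Since $L^*$ is injective with image $\ker\kappa^*$, such a $w$ exists if and only
if $\kappa^*S\kappa z=0$, and it is then unique.

(ii) The given matrix can be written uniquely as $\sum_{i=0}^kx^{2k-2i}y^{2i}P_i$
with pencils $P_i$, and the $P_i$ are structured by uniqueness. Take
$S=\diag(\varepsilon^iP_i)$.
\end{proof}

\begin{proposition}\label{drop}
Let the type be symmetric or mixed. Let $\Lambda$ be a finite set of fixed points,
and let $k_\lambda\ge0$ be integers, almost all zero. Suppose that $C$ and $T$ are
regular structured pencils with the following properties.
\begin{itemize}
\item[(i)] The partition of $C$ is $(k_\lambda,k_\lambda)$ at $\lambda\in\Lambda$,
and $(k_\lambda)$ at $\lambda\notin\Lambda$.
\item[(ii)] The partition of $T$ is $(k_\lambda+1)$ at $\lambda\in\Lambda$, and is
empty elsewhere.
\item[(iii)] The size of $C$ exceeds that of $T$ by $2j+1$, where $j\ge0$.
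\end{itemize}
Then $C\dg K_j\oplus T$.
\end{proposition}
\begin{proof}
Recall that $\eta=1$. For a structured pencil $S$ and an arbitrary pencil $R$,
consider
\[
Q=\begin{pmatrix}S&R^*&L_j^*\\ R&T&0\\ L_j&0&0\end{pmatrix}.
\]
Congruence by $\diag(\tau I,I,\tau^{-1}I)$, with $\tau\to0$, shows that
$Q\dg K_j\oplus T$. So it suffices to choose $S$ and $R$ so that $Q$ has the
invariants of $C$. Apply Lemma \ref{lin}(i) with $L=(L_j\ \,0)$ and
$\kappa=\diag(\kappa_j,I)$. It shows that $Q$ has the corank and the partitions of
\[
F=\begin{pmatrix}f&v^*\\ v&T\end{pmatrix},\qquad
f=\kappa_j^*S\kappa_j,\quad v=R\kappa_j .
\]
Here $v$ can be any column of forms of degree $j+1$. By Lemma \ref{lin}(ii), $f$
can be any form of degree $2j+1$ with $f^*=f$.

We shall arrange that the Schur complement $f-v^*T^{-1}v$ equals
\[
g=\prod_{\lambda\notin\Lambda}\ell_\lambda^{\,k_\lambda}
\prod_{\lambda\in\Lambda}\ell_\lambda^{\,k_\lambda-1}.
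\]
This rational function has degree $2j+1$ by (iii). We have $g^*=g$. This is clear
in the symmetric type. In the mixed type, the exponents at $\lambda$ and
$\iota\lambda$ agree, and the exponent of $y=\ell_{\lambda_+}$ is even: by
admissibility $k_{\lambda_+}$ is even if $\lambda_+\notin\Lambda$, and odd if
$\lambda_+\in\Lambda$.

Write $T=\bigoplus_{\lambda\in\Lambda}T_\lambda$ according to its eigenvalues. Let
$e_\lambda$ span the kernel of $T$ at $\lambda$. As $\lambda$ is fixed,
$e_\lambda^T$ spans the left kernel. We have $Te_\lambda=\ell_\lambda e'_\lambda$
for a constant vector $e'_\lambda$ in the block of $T_\lambda$. Choose forms
$p_\lambda$ of degree $j+1$ with $p_\lambda(\lambda)\ne0$. For scalars $u_\lambda$
to be determined, put
\[
v=\sum_{\lambda\in\Lambda}u_\lambda p_\lambda e'_\lambda,\qquad f=g+v^*T^{-1}v.
\]
Then $f^*=f$, and
\begin{equation}\label{vTv}
T^{-1}v=\sum_{\lambda\in\Lambda}u_\lambda\frac{p_\lambda}{\ell_\lambda}e_\lambda,
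\qquad
f=g+\sum_{\lambda\in\Lambda}u_\lambda^2\,(e_\lambda^Te'_\lambda)\,
\frac{p_\lambda^*p_\lambda}{\ell_\lambda}.
\end{equation}
Over the field of rational functions we have $\det F=g\det T$ and
\begin{equation}\label{inv}
F^{-1}=\begin{pmatrix}0&0\\0&T^{-1}\end{pmatrix}+g^{-1}ww^*,\qquad
w=\begin{pmatrix}1\\-T^{-1}v\end{pmatrix}.
\end{equation}

\emph{Choice of the scalars.} Fix $\lambda\in\Lambda$ and a local coordinate $t$ at
$\lambda$. Write $k=k_\lambda$ and $e=e_\lambda$. The matrix $T^{-1}$ has a pole of
order $k+1$, and its leading coefficient is killed on both sides by the value of
$T$ at $\lambda$. Hence
\[
T^{-1}=c\,t^{-k-1}ee^T+O(t^{-k}),\qquad c\ne0.
\]
By (\ref{vTv}), the polar part of $w$ is a multiple of $u_\lambda t^{-1}(0,e)$ by
a nonzero constant. The same holds for $w^*$, since $\lambda$ is fixed. As $g$ has
order $k-1$,
\[
g^{-1}ww^*=c'u_\lambda^2\,t^{-k-1}
\begin{pmatrix}0&0\\0&ee^T\end{pmatrix}+O(t^{-k}),
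\]
where $c'\ne0$ does not depend on the scalars. We choose $u_\lambda$ so that
$c+c'u_\lambda^2=0$. Then $F^{-1}$ has a pole of order at most $k$ at $\lambda$.

\emph{The function $f$ is a form.} By (\ref{vTv}) its poles lie in $\Lambda$. Let
$\lambda\in\Lambda$. If $k\ge1$, then $g$ has no pole at $\lambda$. Moreover $e$
starts a Jordan chain of length at least two, so $e'_\lambda$ lies in the image of
the value of $T$ at $\lambda$. Hence $e^Te'_\lambda=0$, and $f$ has no pole.

If $k=0$, then $T_\lambda$ has size one. Let $v_\lambda$ be the corresponding
entry of $v$. By (\ref{inv}), the corresponding diagonal entry of $F^{-1}$ is
\[
(gT_\lambda)^{-1}\bigl(g+v_\lambda^*v_\lambda/T_\lambda\bigr).
\]
It has no pole at $\lambda$, and $gT_\lambda$ is a unit there. So
$g+v_\lambda^*v_\lambda/T_\lambda$ has no pole at $\lambda$, and neither has $f$.

\emph{The partitions of $F$.} At $\lambda\notin\Lambda$ the matrix $T$ is
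invertible, so the partition has at most one part, of size
$\operatorname{ord}_\lambda g=k_\lambda$. At $\lambda\in\Lambda$ the value of $T$
has corank one, so the partition has at most two parts. Their sum is
$\operatorname{ord}_\lambda(g\det T)=2k_\lambda$. Each is at most $k_\lambda$, by
the bound on the pole of $F^{-1}$. So the partition is $(k_\lambda,k_\lambda)$.
Thus $Q$ is regular with the partitions of $C$.
\end{proof}

\section{Closures of orbits and strata}
By Proposition \ref{nec}, it remains to prove that $A\preceq B$ is sufficient in
Theorem \ref{main}. In Sections 3.1 and 3.2 all structured matrices are pencils.

\subsection{Pencils of equal rank}
\begin{proposition}\label{h0}
If $A\preceq B$ and $h=0$, then $A\dg B$.
\end{proposition}
\begin{proof}
By (J) we have $|\nu(\lambda)|\ge|\mu(\lambda)|$ for all $\lambda$. At a fixed
point the difference is even. This is (D) in the symmetric type, it follows from
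admissibility in the skew type, and it follows from (\ref{par}) in the mixed type.

We may therefore apply Lemma \ref{peel} repeatedly to $T_B$, until its partition
at each $\lambda$ has size $|\mu(\lambda)|$. Up to congruence, this gives
$T_B=E(U_0,T^-;R,S)$, where $U_0$ is square and the partitions of $T^-$ satisfy
\[
\sigma_k(\nu^-(\lambda))=\min\bigl(\sigma_k(\nu(\lambda)),|\mu(\lambda)|\bigr)
\ge\sigma_k(\mu(\lambda)).
\]
Hence $T_A\dg T^-$ by Proposition \ref{nilp}. The pencil $U_0$ is regular because
$T_B$ is. By (\ref{size}) it has size $\sum_ia_i-\sum_ib_i$.

Put $U=U_0\oplus\bigoplus_iL_{b_i}$. Then $B$ is congruent to a pencil
$E(U,T^-;R',S')$. The pencils $\bigoplus_iL_{a_i}$ and $U$ have the same size and
rank, neither has left minimal indices, and the first has no eigenvalue. By (R)
and Theorem \ref{pok}, $U$ lies in the closure of the strict equivalence class of
$\bigoplus_iL_{a_i}$. Lemma \ref{lift} gives $A\dg B$.
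\end{proof}

\subsection{Pencils of any rank}
\begin{theorem}\label{pencils}
If $A\preceq B$, then $A\dg B$.
\end{theorem}
\begin{proof}
We use induction on $h$, starting from Proposition \ref{h0}. Let $h\ge1$. In the
skew type ranks are even, so $h\ge2$ there.

\medskip\noindent\emph{Reduction to regular $A$.}
Put $c=\sum_{i\le r}(a_i-b_i)$, which is nonnegative by (R). Choose a point
$\lambda_0$ which is not an eigenvalue of $A$, and which is not fixed if the type
is mixed. In the symmetric type, let $T_0$ be the regular pencil whose only
partition is $(2c)$ at $\lambda_0$. In the other types, let
$T_0=H(J_c(\lambda_0))$. The pencil
\[
A^\sharp=K_{b_1}\oplus\dots\oplus K_{b_r}\oplus T_A\oplus T_0
\]
has the size and rank of $A$, and $A\preceq A^\sharp$. So $A\dg A^\sharp$ by
Proposition \ref{h0}. Each partition of $T_0$ has at most $h$ parts, and therefore
\[
T_A\oplus T_0\ \preceq\ K_{b_{r+1}}\oplus\dots\oplus K_{b_{r+h}}\oplus T_B,
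\]
with the same $h$. A degeneration between these two pencils gives
$A^\sharp\dg B$.

We may thus assume that $A$ is regular and that $B$ has the minimal indices
$b_1\le\dots\le b_h$. It suffices to find $A'$ of smaller rank with
$A\dg A'\preceq B$.

Let $k_\lambda=\mu(\lambda)_1$ be the largest part, and put
$m=\sum_\lambda k_\lambda$. Condition (J) at $k=k_\lambda$ gives
\begin{equation}\label{top}
|\mu(\lambda)|\le|\nu(\lambda)|+hk_\lambda .
\end{equation}
Summing over $\lambda$ and using (\ref{size}), we get
\begin{equation}\label{avg}
\sum_{i=1}^h(2b_i+1)\le hm .
\end{equation}
In particular $m\ge2b_1+1$. Let $\mu^-(\lambda)$ be $\mu(\lambda)$ without its
first part. Then
\begin{equation}\label{cut}
\sigma_k(\mu^-(\lambda))\le\sigma_k(\nu(\lambda))+(h-1)k\quad\text{for all }k.
\end{equation}
For $k\le k_\lambda$ this is (J) with $k$ subtracted from both sides. For
$k\ge k_\lambda$ the left side is constant and the right side is nondecreasing.

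\medskip\noindent\emph{Case 1: the type is not symmetric, $h\ge2$, and
$\mu(\lambda)_1=\mu(\lambda)_2$ for every $\lambda$.}
This case includes the skew type. Here $A$ is congruent to $H(U)\oplus T'$, where
$U=\bigoplus_\lambda J_{k_\lambda}(\lambda)$ and the partitions of $T'$ are those
of $A$ without their first two parts. Put $j=\lfloor(m-1)/2\rfloor$ and
$j'=m-1-j$. By Theorem \ref{pok}, $L_j\oplus L_{j'}^T$ lies in the closure of the
strict equivalence class of $U$. Hence
\[
A\dg A'=K_j\oplus K_{j'}\oplus T'.
\]
By (\ref{avg}) we have $b_1\le j$ and $b_1+b_2\le m-1=j+j'$, which is (R) for
$A',B$. Applying the argument for (\ref{cut}) twice gives (J), with $h-2$ in place
of $h$. So $A'\preceq B$.

\medskip\noindent\emph{Case 2: all remaining cases.}
Now the type is symmetric or mixed. We define a finite set $\Lambda$ of fixed
points as follows.
\begin{itemize}
\item[(a)] In the mixed type, $\Lambda$ is the set of fixed points $\lambda$ at
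which $k_\lambda$ is paired. It contains $\lambda_-$ if $k_{\lambda_-}=0$.
\item[(b)] In the symmetric type with $h=1$, $\Lambda$ is the set of $\lambda$ with
$|\mu^-(\lambda)|\not\equiv|\nu(\lambda)|\pmod2$.
\item[(c)] In the symmetric type with $h\ge2$, $\Lambda$ is empty if $m$ is odd. If
$m$ is even, $\Lambda$ consists of one point which is not an eigenvalue of $A$.
\end{itemize}
When $h=1$ we have
\begin{equation}\label{mis}
|\mu^-(\lambda)|\not\equiv|\nu(\lambda)|\pmod2\qquad(\lambda\in\Lambda).
\end{equation}
In (b) this is the definition. In (a) it follows from (\ref{par}), since
$|\mu^-(\lambda_+)|$ is odd if $\lambda_+\in\Lambda$, and
$|\mu^-(\lambda_-)|\equiv n$ if $\lambda_-\in\Lambda$.

Define
\[
\mu'(\lambda)=
\begin{cases}
\mu^-(\lambda)&\text{if }\lambda\notin\Lambda,\\
(\mu(\lambda)_2+1,\ \mu(\lambda)_3,\ \dots)&\text{if }\lambda\in\Lambda.
\end{cases}
\]
This system is admissible. Indeed, at a fixed point of the mixed type we either
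remove a single part, or replace two equal paired parts $k_\lambda,k_\lambda$ by
the single part $k_\lambda+1$. Its total size is $n-(m-|\Lambda|)$. We verify
three claims.

\medskip\noindent\emph{Claim 1.
$\sigma_k(\mu'(\lambda))\le\sigma_k(\nu(\lambda))+(h-1)k$ for all $\lambda$ and
$k$.}

Put $q=\mu(\lambda)_2$. By (\ref{cut}) we need only consider $\lambda\in\Lambda$
and $k>q$. The left side is then $|\mu^-(\lambda)|+1$, and (\ref{cut}) gives
\[
|\mu^-(\lambda)|\le\sigma_q(\nu(\lambda))+(h-1)q .
\]
The right side increases strictly when $q$ is replaced by $k$, unless $h=1$ and
$\nu(\lambda)_1\le q$. In that exceptional case it equals $|\nu(\lambda)|$, and
the inequality is already strict by (\ref{mis}). This proves the claim.

\medskip\noindent\emph{Claim 2. $m-|\Lambda|=2j+1$ for an integer $j\ge b_1$.}

First we check that $m-|\Lambda|$ is odd. In (a), $\lambda_+$ contributes an even
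number, $\lambda_-$ contributes an odd number, and the other points come in pairs.
In (b) we have $\sum|\mu'(\lambda)|\equiv\sum|\nu(\lambda)|\equiv n-1$. In (c) it
holds by the choice of $\Lambda$.

If $h=1$, Claim 1 gives $\sum|\mu'(\lambda)|\le\sum|\nu(\lambda)|=n-2b_1-1$, so
$j\ge b_1$. Let $h\ge2$. Then $|\Lambda|\le2$ and $m\ge2b_1+1$, so $j\ge b_1$
unless $|\Lambda|=2$ and $m=2b_1+1$. If this happens, the type is mixed and
(\ref{avg}) is an equality. Hence (\ref{top}) is an equality for every $\lambda$.
When $k_\lambda>0$, condition (J) at $k_\lambda-1$ shows that the multiplicity of
the part $k_\lambda$ is
\[
|\mu(\lambda)|-\sigma_{k_\lambda-1}(\mu(\lambda))
\ \ge\ |\nu(\lambda)|-\sigma_{k_\lambda-1}(\nu(\lambda))+h\ \ge\ 2 .
\]
We would then be in Case 1. This proves the claim.

\medskip
Let $T'$ be the regular structured pencil with partitions $\mu'(\lambda)$, and put
$A'=K_j\oplus T'$. By Claims 1 and 2, the pair $A',B$ satisfies (R) and (J), with
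$h-1$ in place of $h$. In the symmetric type with $h=1$, it satisfies (D) by the
choice (b). So $A'\preceq B$.

\medskip\noindent\emph{Claim 3. $A\dg A'$.}

Let $\Lambda_0$ be the set of $\lambda\in\Lambda$ with
$\mu(\lambda)_1=\mu(\lambda)_2$. In the mixed type $\Lambda_0=\Lambda$. At each
$\lambda\in\Lambda\setminus\Lambda_0$, replace the parts $\mu(\lambda)_1$ and
$\mu(\lambda)_2$ by $k_\lambda-1$ and $\mu(\lambda)_2+1$. By Proposition
\ref{nilp}, $A$ degenerates to the resulting pencil.

Split this pencil as $C\oplus T''$, where the partition of $C$ is
\[
(k_\lambda,k_\lambda)\ \text{ on }\Lambda_0,\qquad
(k_\lambda-1)\ \text{ on }\Lambda\setminus\Lambda_0,\qquad
(k_\lambda)\ \text{ outside }\Lambda .
\]
The partitions of $C$, and those which remain for $T''$, are admissible by the
choice of $\Lambda$. Let $T$ have the partition $(k_\lambda+1)$ at each
$\lambda\in\Lambda_0$ and no other eigenvalue. The size of $C$ exceeds that of $T$
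by $m-|\Lambda|=2j+1$. Proposition \ref{drop}, applied with the set $\Lambda_0$,
gives $C\dg K_j\oplus T$. Since $T\oplus T''$ has the partitions $\mu'(\lambda)$,
the claim follows.

\medskip
In both cases the induction hypothesis gives $A'\dg B$, and so $A\dg B$.
\end{proof}

This completes the proofs of Theorems \ref{t1} and \ref{t2}.

\subsection{Matrix polynomials of any degree}
We pass from pencils to odd degree by linearization, as in \cite{dm,dpv}, and from
odd to even degree by multiplying by $x$, as in \cite{ddd2}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $A\preceq B$, and suppose first that $d=2k+1$. Take $L=L_k\otimes I_n$ and
$\kappa=\kappa_k\otimes I_n$. By Lemma \ref{lin} we can write
$A=\kappa^*S_A\kappa$ and $B=\kappa^*S_B\kappa$. For every $S$, the pencil $Q(S)$
has the partitions of $\kappa^*S\kappa$, and its minimal indices are those of
$\kappa^*S\kappa$ increased by $k$. Hence $Q(S_A)\preceq Q(S_B)$. By Theorem
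\ref{pencils}, $Q(S_B)$ is the limit of a sequence of pencils $Q_i$ congruent to
$Q(S_A)$.

We claim that $(g,S)\mapsto g^TQ(S)g$ is a submersion at $(1,S_B)$ into the space
of structured pencils. Take the tangent vector
$\left(\begin{smallmatrix}X_1&X_2\\0&X_3\end{smallmatrix}\right)$ in the first
variable. Its image has the lower blocks
\[
LX_1+X_3^TL+X_2^TS_B\qquad\text{and}\qquad LX_2+\eta X_2^TL^* .
\]
By Lemma \ref{ext}, a structured pencil $W$ of the size of the second block is
$LY+ZL^*$. As $W=\frac12(W+\eta W^*)$, it is obtained from
$X_2=\frac12(Y+\eta Z^T)$. By Lemma \ref{ext} again, $X_1$ and $X_3$ then make the
first block arbitrary. Varying $S$ accounts for the upper left block. This proves
the claim.

So for large $i$ the pencil $Q_i$ is congruent to some $Q(S_i)$, with
$S_i\to S_B$. The matrices $\kappa^*S_i\kappa$ lie in $\mathcal E(A)$ and converge
to $B$.

Now let $d$ be even, and let $\rho$ be the rank of $A$. The matrix $xA$ is
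structured of degree $d+1$. It has the invariants of $A$, except that the diagram
of its partition at $(0:1)$ has a new first column of length $\rho$. There the
value of $\sigma_k$ becomes $\rho+\sigma_{k-1}(\mu)$, for $k\ge1$. For $xB$ it
becomes $\rho-h+\sigma_{k-1}(\nu)$. Hence $xA\preceq xB$, and $xB$ is a limit of
elements of $\mathcal E(xA)$. Each such element has rank $\rho$ and has $\rho$
parts at $(0:1)$, so it vanishes at that point. It therefore equals $xA'$ with
$A'\in\mathcal E(A)$. Dividing by $x$ completes the proof.
\end{proof}

\subsection{Segre strata of pencils of quadrics}
Finally we let the eigenvalues move. Fix minimal indices $a_1\le\dots\le a_r$ and
nonempty partitions $\mu^1,\dots,\mu^s$. For
$z=(\lambda_1,\dots,\lambda_s)\in(\PP)^s$, let $A_z$ be a symmetric pencil with
these minimal indices whose partition at $\lambda$ is the termwise sum of the
$\mu^i$ with $\lambda_i=\lambda$. The \emph{Segre stratum} $\mathcal S$ is the
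union of the congruence classes of the $A_z$ for which the $\lambda_i$ are
distinct. For pencils without symmetry, the analogue of the next theorem is in
\cite{eek,dd2}.

\begin{theorem}
A symmetric pencil $B$ lies in the closure of $\mathcal S$ if and only if
$A_z\preceq B$ for some $z\in(\PP)^s$.
\end{theorem}
\begin{proof}
Given $z$, choose an affine coordinate $t$ which is finite at all the
$\lambda_i$. For a monic polynomial $f$, consider the two symmetric forms
$\sum\operatorname{Res}(pq/f)\,dt$ and $\sum\operatorname{Res}(tpq/f)\,dt$ on
$\mathbb C[t]/(f)$, the sums being over the zeros of $f$. They define a regular
pencil with one Jordan block at each zero of $f$, of size its multiplicity. This
pencil depends continuously on $f$. Taking the direct sum over
$f_j=\prod_i(t-\lambda_i)^{\mu^i_j}$, and adding the $K_{a_i}$, we obtain a model of
$A_z$ which is continuous near $z$. So every $A_z$ lies in the closure of
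$\mathcal S$. Theorem \ref{pencils} now gives sufficiency.

Conversely, let $B$ be the limit of a sequence in $\mathcal S$. After passing to a
subsequence, the tuples of eigenvalues converge to some $z$. Conditions (R) and
(D) for $A_z,B$ follow as in Proposition \ref{nec}, because the suitably
normalized discriminants converge to that of $A_z$.

To prove (J), fix an eigenvalue $\lambda$ of $A_z$, with partition $\mu$, and fix
$k$. The columns of the diagram of $\mu$ are the columns of the $\mu^i$ with
$\lambda_i=\lambda$. So there are integers $k_i\ge0$, indexed by these $i$, with
$\sum k_i=k$ and $\sum\sigma_{k_i}(\mu^i)=\sigma_k(\mu)$. For a member of the
sequence with eigenvalues $\lambda_i'$, put $f=\prod(t-\lambda_i')^{k_i}$. Its
kernel on $(\mathbb C[t]/(f))^n$ has dimension $rk+\sigma_k(\mu)$. In the limit $f$
becomes $(t-\lambda)^k$, and the kernel of $B$ has dimension
$(r+h)k+\sigma_k(\nu(\lambda))$. Semicontinuity gives (J).
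\end{proof}

\end{document}
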